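\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Koszul toric rings attached to polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toric rings, Koszul algebras, smooth polytopes, generalized permutohedra, discrete polymatroids, matroids}
\subjclass[2020]{Primary 13F65, 16S37; Secondary 05B35, 14M25, 52B20}

\begin{abstract}
We study toric rings of lattice polytopes whose edge directions form a unimodular set. Among them are the toric rings and the base rings of all discrete polymatroids. When the polytope is smooth, the ring is shown to be Koszul over every field. This proves B{\o}gvad's conjecture for all smooth generalized permutohedra, and answers the Koszul question of Herzog and Hibi for all smooth discrete polymatroids. The proof applies to a class of singular polytopes as well. The matroids in this class are exactly those with no minor isomorphic to $M(K_4)$, $\mathcal W^3$ or $Q_6$, and hence their base rings are Koszul.
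\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $P\subset\RR^n$ a lattice polytope. The toric ring of $P$ is the standard graded $K$-algebra $K[P]=K[x^at: a\in P\cap\ZZ^n]$, where $\deg x^at^k=k$. If $P_\Delta$ is the convex hull of the indicator vectors of the faces of a simplicial complex $\Delta$, then $K[P_\Delta]$ is the ring $R_\Delta$ of Herzog, Moradi and Qureshi \cite{HMQ}. They prove that $R_\Delta$ is Koszul when $\Delta$ is a quasi-forest. The ring $R_\Delta$ is also normal when $\Delta$ is a matroid, and the same holds for the toric rings of discrete polymatroids studied in \cite{HHMQ}. For these rings, however, the relations and the higher syzygies are poorly understood.

Two old problems meet here. The first one concerns the base ring, which is the toric ring of the base polytope. White \cite{W} conjectured that the base ring of a matroid is defined by quadrics, and Herzog and Hibi \cite{HH} asked whether the base ring of a discrete polymatroid is Koszul. The second one is B{\o}gvad's conjecture that the toric ring of a smooth lattice polytope is defined by quadrics, see \cite{Br}. Up to translation, the base polytopes of discrete polymatroids are the lattice polytopes whose edges are parallel to vectors $e_i-e_j$. We call them generalized permutohedra.

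Base rings are known to be Koszul for base-sortable matroids \cite{Bl}, for transversal polymatroids \cite{Co} and for polypositroids \cite{LP}. Higashitani and Ohsugi \cite{HO} treated Minkowski sums of unit simplices and deduced B{\o}gvad's conjecture for nestohedra. Costantini and Seceleanu \cite{CS} proved quadratic generation for the convex hull of an orbit of the symmetric group, and asked whether these rings are Koszul. Recently Ercan \cite{Er} obtained quadratic generation for regular and for split matroids, and for generalized permutohedra of dimension at most $10$. The two usual approaches cannot work in general. The toric ideal of the Fano matroid has no quadratic Gr\"obner basis \cite{BCLLM,DFMR}, and the symmetric exchange relations need not generate the toric ideal of a matroid \cite{La}.

In Section~\ref{sec:1} we work with lattice polytopes whose edge directions belong to a unimodular set. The main result, Theorem~\ref{smooth}, says that \emph{every smooth polytope of this kind has a Koszul toric ring, in every dimension and over every field}. Smoothness enters only through a weaker condition, which we call the chord property. Under this condition we consider the ideals $I_C$ obtained by intersecting the monomial prime ideals of all faces whose normal cones meet a suitable convex set $C$. In Theorem~\ref{filtration} we let $C$ grow and use linear programming duality to filter $I_C$ by modules of the form $(R/I_{C'})(-1)$, where $R=K[P]$. Linear resolutions for all these ideals and for the residue field follow at once (Corollary~\ref{koszul}). The use of a family of ideals which reproduces itself under colons goes back to the Koszul filtrations of Conca, Trung and Valla \cite{CTV}, and the sweep is in the spirit of the line shellings of Bruggesser and Mani \cite{BrM}.

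Section~\ref{sec:2} is devoted to polymatroids and matroids. We obtain B{\o}gvad's conjecture, in its stronger Koszul form, for all smooth generalized permutohedra (Corollary~\ref{bogvad}). The chord property survives arbitrary upper and lower bounds on the coordinates (Corollary~\ref{box}), and it gives a criterion in terms of links for $R_\Delta$ to be Koszul (Corollary~\ref{complex}). In Theorem~\ref{minors} we show that for a matroid $M$ the following conditions are equivalent, and that they imply that its base ring is Koszul:
\begin{enumerate}
\item[(i)] The base polytope of $M$ has the chord property.
\item[(ii)] $M$ has no minor isomorphic to $M(K_4)$, $\mathcal W^3$ or $Q_6$.
\item[(iii)] All fundamental graphs of $M$ are distance-hereditary.
\end{enumerate}
No representability is needed anywhere. The number of such matroids on $n$ elements is doubly exponential in $n$, and almost all of them are not representable over any field.

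We do not settle the question of Herzog and Hibi for arbitrary matroids, nor B{\o}gvad's conjecture for arbitrary smooth polytopes. Example~\ref{K4} shows that the statement on modules which we prove along with the Koszul property is false for $M(K_4)$.

\section{On the syzygies of toric rings of edge-unimodular polytopes}\label{sec:1}

The goal of this section is to construct the filtration described above and to apply it to smooth polytopes. We fix a finite set $U\subset\ZZ^n\setminus\{0\}$ with $U=-U$ which spans $\RR^n$ and is \emph{unimodular}, that is, each linearly independent subset of $U$ is part of a basis of $\ZZ^n$. A \emph{$U$-space} is a linear subspace spanned by a subset of $U$. A \emph{$U$-polytope} is a non-empty lattice polytope each of whose edges is parallel to a vector of $U$.

Let $Q\subset\RR^n$ be any polytope. We write $\lin Q$ for the linear space parallel to its affine hull, and $Q^\xi$ for the face on which $\langle\xi,-\rangle$ is minimal. For $q\in Q$ the tangent cone and the normal cone are the dual cones
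\[
T(Q,q)=\RR_+(Q-q)\quad\text{and}\quad N(Q,q)=\{\xi\in\RR^n: q\in Q^\xi\}.
\]
The following standard facts will be used.
\begin{enumerate}
\item[(P1)] $N(Q+Q',q+q')=N(Q,q)\cap N(Q',q')$ for $q\in Q$ and $q'\in Q'$, and $N(Q\cap Q',q)=N(Q,q)+N(Q',q)$ for $q\in Q\cap Q'$.
\item[(P2)] The cone $T(Q,q)$ has a finite generating set $\Ec(Q,q)$ of edge directions of $Q$ with the following property: if $v\in\Ec(Q,q)$ is orthogonal to $\xi\in N(Q,q)$, then $v$ is parallel to an edge of $Q^\xi$. Indeed, let $G$ be the smallest face containing $q$. Take the directions of the edges of $Q$ leaving one fixed vertex of $G$, and add the negatives of those which lie in $\lin G$.
\item[(P3)] If $e$ is an edge of $Q$ and $\xi$ is general in its normal cone, then $Q^\xi=e$, and $(Q+Q')^\xi$ is an edge parallel to $e$.
\end{enumerate}

If $F$ is a face of a $U$-polytope, then $\lin F$ is a $U$-space. For any two $U$-spaces $V$ and $W$ we have
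\begin{equation}\label{eq:lattice}
(V+W)\cap\ZZ^n=(V\cap\ZZ^n)+(W\cap\ZZ^n),
\end{equation}
because $V+W$ has a basis contained in $U\cap(V\cup W)$. The next lemma is due to Edmonds \cite{Ed} for polymatroids and to Danilov and Koshevoy \cite{DK} in general; see also Howard \cite{Ho}. We include its short proof.

\begin{Lemma}\label{integral}
Let $P$ and $Q$ be $U$-polytopes. Then all vertices of $P\cap Q$ are lattice points, and each lattice point of $P+Q$ is the sum of a lattice point of $P$ and a lattice point of $Q$.
\end{Lemma}

\begin{proof}
Let $z$ be a vertex of $P\cap Q$, and let $F$ and $G$ be the smallest faces of $P$ and $Q$ containing $z$. Then $\lin F\cap\lin G=0$. Choose vertices $f$ of $F$ and $g$ of $G$. Then $f-g=(f-z)+(z-g)$ is the only way to write the lattice point $f-g$ as a sum of vectors of $\lin F$ and $\lin G$. Hence $f-z\in\ZZ^n$ by \eqref{eq:lattice}. For a lattice point $w\in P+Q$, apply this to $P\cap(w-Q)$.
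\end{proof}

In particular, if $P$ is a $U$-polytope, then the monomials $x^yt^k$ with $k\geq0$ and $y\in kP\cap\ZZ^n$ form a $K$-basis of $K[P]$.

For a polytope $F$ and a vector $c$ we set
\[
F_c=F\cap(F-c)=\{z\in F: z+c\in F\}.
\]
A primitive vector $c\in\ZZ^n$ is called a \emph{chord} of the $U$-polytope $F$, if $\lin F\cap W=\RR c$ for some $U$-space $W$.

\begin{Lemma}\label{chord}
Let $c$ be a chord of the $U$-polytope $F$, and let $k\geq1$.
\begin{enumerate}
\item[{\em(a)}] If $y\in kF\cap\ZZ^n$ and $c\in T(kF,y)$, then $y\in(kF)_c$.
\item[{\em(b)}] $F_c$ is a non-empty lattice polytope, and $(kF)_c=F_c+(k-1)F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lin F\cap W=\RR c$, and let $V\subseteq\lin F$ be a $U$-space with $c\notin V$. Then $V\cap W=0$. Since $c$ is primitive, \eqref{eq:lattice} shows that for $s\in\RR$,
\begin{equation}\label{eq:primitive}
sc\in\ZZ^n+V\quad\text{implies}\quad s\in\ZZ.
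\end{equation}

(a) Let $s>0$ be maximal with $y+sc\in kF$, and let $G$ be the smallest face of $kF$ containing $y+sc$. Then $c\notin\lin G$ and $sc\in\ZZ^n+\lin G$. Thus $s\geq1$ by \eqref{eq:primitive}.

(b) Consider the polytope
\[
\widehat F=\{(z,s)\in\RR^n\times\RR: s\geq0,\ z\in F,\ z+sc\in F\}.
\]
Let $(z,s)$ be a vertex of $\widehat F$ with $s>0$. Let $G$ and $G'$ be the smallest faces of $F$ containing $z$ and $z+sc$, and set $V=\lin G+\lin G'$. If $c=v'-v$ with $v\in\lin G$ and $v'\in\lin G'$, then $(z,s)\pm\varepsilon(v,1)\in\widehat F$ for small $\varepsilon>0$, which is impossible. So $c\notin V$. Since $sc\in\ZZ^n+V$, we get $s\geq1$ from \eqref{eq:primitive}.

Now let $k\geq2$ and $y\in(kF)_c$. Then $(y/k,1/k)\in\widehat F$. By what we have shown, this point lies on a segment joining points $(z_0,0)$ and $(z_1,s_1)$ of $\widehat F$ with $s_1\geq1$. The segment contains a point $(z,1)$. Then $z\in F_c$ and $y=z+(k-1)z_0$. Hence $(kF)_c\subseteq F_c+(k-1)F$, and the other inclusion is clear. As $c\in\lin F$, we have $(kF)_c\neq\emptyset$ for large $k$, so that $F_c\neq\emptyset$. Its vertices are lattice points by Lemma~\ref{integral}.
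\end{proof}

The edges of $F_c$ need not be parallel to vectors of $U$. We say that a $U$-polytope $P$ has the \emph{chord property}, if $F_c$ is a $U$-polytope for every face $F$ of $P$, including $P$ itself, and every chord $c$ of $F$.

\medskip
Next we introduce the ideals to be filtered. Let $P$ be a $U$-polytope and $R=K[P]$. For a monomial $m=x^yt^k$ of $R$ we set $T(m)=T(kP,y)$ and $N(m)=N(kP,y)$. Only finitely many cones occur in this way. We have $N(1)=\RR^n$, and by (P1),
\[
N(mm')=N(m)\cap N(m').
\]
A \emph{cell} is a non-empty set of the form
\[
C=\{\xi\in\RR^n:\langle\xi,u\rangle\leq b_u\text{ for all }u\in U\}
\]
with real numbers $b_u$. Cells are compact, and each point is a cell. For $\delta>0$, let $C^\delta$ be the cell obtained by adding $\delta$ to all $b_u$. It contains $C$ in its interior. By compactness, a closed set which misses $C$ also misses $C^\delta$ when $\delta$ is small.

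We denote by $I_C$ the $K$-span of the monomials $m\in R$ with $N(m)\cap C=\emptyset$. This is a proper ideal of $R$. For a point $\xi$, the ideal $I_{\{\xi\}}$ is the monomial prime ideal with residue class ring $K[P^\xi]$, and $I_C=\bigcap_{\xi\in C}I_{\{\xi\}}$.

\begin{Theorem}\label{filtration}
Let $P$ be a $U$-polytope with the chord property, $R=K[P]$, and let $C$ be a cell. Then there is a finite chain of monomial ideals from $0$ to $I_C$ in which each successive quotient is isomorphic to $(R/I_{C'})(-1)$ for some cell $C'$.
\end{Theorem}

\begin{proof}
Increasing the numbers $b_u$ slightly does not change $I_C$. We may therefore assume that the $b_u$, $u\in U$, are linearly independent over $\QQ$. For $\xi\in\RR^n$ and a monomial $m\in R$ we set
\[
\varphi(\xi)=\max_{u\in U}\bigl(\langle\xi,u\rangle-b_u\bigr)\quad\text{and}\quad s(m)=\min_{\xi\in N(m)}\varphi(\xi).
\]
The function $s(m)$ takes finitely many values, $s(mm')\geq s(m)$, and $I_C$ is spanned by the monomials with $s(m)>0$. Fix a positive value $s$ of this function. Let $J$ and $J_0$ be the ideals spanned by the monomials with $s(m)\geq s$ and with $s(m)>s$, respectively. It suffices to find a chain of the required kind from $J_0$ to $J$.

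\medskip
\emph{Step 1: The monomials with $s(m)=s$.} By linear programming duality, $s(m)$ is the maximum of $-\sum_u\lambda_ub_u$ on the rational polytope
\[
\Lambda(m)=\Bigl\{\lambda\in\RR_+^U:\ \sum_u\lambda_u=1,\ \sum_u\lambda_uu\in T(m)\Bigr\}.
\]
The maximum is attained at a rational point, and there is only one rational vector $\lambda$ with $-\sum_u\lambda_ub_u=s$. Hence this one vector $\lambda$ belongs to $\Lambda(m)$ for all $m$ with $s(m)=s$. Let $A=\{u:\lambda_u>0\}$ and $c_0=\sum_u\lambda_uu$. For all $\xi$ we have
\begin{equation}\label{eq:average}
\varphi(\xi)\geq\sum_u\lambda_u\bigl(\langle\xi,u\rangle-b_u\bigr)=\langle\xi,c_0\rangle+s.
\end{equation}
Since $s>0$ and $\varphi\leq0$ on $C$, it follows that $c_0\neq0$. Let $c$ be the primitive lattice vector in $\RR_+c_0$, and set
\[
E=\{\xi:\varphi(\xi)\leq s,\ \langle\xi,c\rangle\geq0\}.
\]
By \eqref{eq:average}, all points of $E$ are orthogonal to $c$, and
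\begin{equation}\label{eq:E}
E=\{\xi:\varphi(\xi)\leq s,\ \langle\xi,u\rangle=b_u+s\text{ for all }u\in A\}.
\end{equation}
We claim that
\begin{equation}\label{eq:layer}
s(m)=s\quad\Longleftrightarrow\quad c\in T(m)\ \text{ and }\ N(m)\cap E\neq\emptyset.
\end{equation}
If $s(m)=s$, then $c\in T(m)$ because $\lambda\in\Lambda(m)$. So $\langle-,c\rangle\geq0$ on $N(m)$, and a minimum point of $\varphi$ on $N(m)$ lies in $E$. Conversely, $c\in T(m)$ gives $s(m)\geq s$ by \eqref{eq:average}, while $N(m)\cap E\neq\emptyset$ gives $s(m)\leq s$. This proves \eqref{eq:layer}.

Let $W$ be the $U$-space spanned by $A$, and let $\xi\in E$. A rational vector $v\in\lin P^\xi\cap W$ can be written as $v=\sum_{u\in A}\nu_uu$ with $\nu_u\in\QQ$. With $\sigma=\sum_u\nu_u$ we obtain from \eqref{eq:E} that
\[
0=\langle\xi,v\rangle=\sum_{u\in A}\nu_u(b_u+s)=\sum_{u\in A}(\nu_u-\sigma\lambda_u)b_u.
\]
Thus $\nu_u=\sigma\lambda_u$ for all $u\in A$, and $v\in\RR c$. As $\lin P^\xi\cap W$ is a rational subspace, we conclude:
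\begin{equation}\label{eq:ischord}
\text{if $\xi\in E$ and $c\in\lin P^\xi$, then $c$ is a chord of $P^\xi$.}
\end{equation}

\medskip
\emph{Step 2: The generators of $J/J_0$.} Set $Q=P_c$, and let $q_1,\ldots,q_r$ be the lattice points $q\in Q$ with $N(P,q)\cap E\neq\emptyset$. By \eqref{eq:layer} we have $s(x^{q_i}t)=s$ for all $i$.

Let $m=x^yt^k$ with $s(m)=s$. Then $k\geq1$. Choose $\xi\in N(m)\cap E$ and set $F=P^\xi$. Then $y\in kF$. Since $c\in T(m)$ and $\langle\xi,c\rangle=0$, we have $c\in T(kF,y)$. By \eqref{eq:ischord}, $c$ is a chord of $F$, and Lemma~\ref{chord} yields $y\in F_c+(k-1)F$. By the chord property $F_c$ is a $U$-polytope. So Lemma~\ref{integral} shows that $m$ is divisible in $R$ by $x^qt$ for a lattice point $q\in F_c$. This point is one of the $q_i$. Hence $J=J_0+(x^{q_1}t,\ldots,x^{q_r}t)$.

Choose $\ell\in\RR^n$ whose coordinates are linearly independent over $\QQ$, number the points so that $\langle\ell,q_1\rangle<\cdots<\langle\ell,q_r\rangle$, and set $J_i=J_0+(x^{q_1}t,\ldots,x^{q_i}t)$. Fix $i$, and write $q=q_i$ and $L=J_{i-1}:x^qt$. Then $L$ is a monomial ideal and $J_i/J_{i-1}\cong(R/L)(-1)$. It remains to show that $L=I_{C'}$ for a cell $C'$.

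\medskip
\emph{Step 3: The colon ideal $L$.} The set $E_q=E\cap N(P,q)$ is a cell, by \eqref{eq:E} and (P2). Let $\xi\in E_q$ and $F=P^\xi$. Since $\langle\xi,c\rangle=0$, both $q$ and $q+c$ lie in $F$. So $c$ is a chord of $F$ by \eqref{eq:ischord}, and
\begin{equation}\label{eq:face}
Q^\xi=Q\cap F=F_c\quad\text{is a $U$-polytope containing $q$.}
\end{equation}
In particular, $E_q\subseteq N(Q,q)$. We claim that for a monomial $m=x^yt^k$ of $R$,
\begin{equation}\label{eq:colon}
m\notin L\quad\Longleftrightarrow\quad N(m)\text{ meets both }E_q\text{ and }N(Q,q)-\ell.
\end{equation}
We have $c\in T(x^qt)\subseteq T(m\,x^qt)$. Hence, by \eqref{eq:layer}, $m\,x^qt\notin J_0$ if and only if $N(m)$ meets $E_q$. So we may assume that there exists $\xi\in N(m)\cap E_q$. Let $F=P^\xi$. Then $q+y\in(k+1)F$, and therefore
\[
D:=Q\cap(q+y-kP)=F_c\cap(q+y-kF).
\]
By \eqref{eq:face} and Lemma~\ref{integral}, $D$ is a lattice polytope. Its lattice points are precisely those $q_j$ for which $x^{q_j}t$ divides $m\,x^qt$. Thus $m\notin L$ if and only if $q$ minimizes $\langle\ell,-\rangle$ on the lattice points of $D$, and hence on $D$. By (P1) this means that $\ell\in N(D,q)=N(Q,q)-N(m)$. This proves \eqref{eq:colon}.

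\medskip
\emph{Step 4: The cell $C'$.} Let $\Ec'$ be the set of those $v\in\Ec(Q,q)$ which are not parallel to a vector of $U$. By (P2) and \eqref{eq:face} we have $\langle\xi,v\rangle>0$ for all $\xi\in E_q$ and $v\in\Ec'$. Choose $\delta>0$ so small that these strict inequalities still hold on $E_q^\delta$, and that each cone $N(m)$ which meets $E_q^\delta$ meets $E_q$. For $\varepsilon>0$ set
\[
C'=E_q^\delta\cap\bigl(N(Q,q)-\varepsilon\ell\bigr).
\]
If $\zeta\in N(m)\cap C'$, then $N(m)$ meets $E_q$, and $\zeta/\varepsilon\in N(m)\cap(N(Q,q)-\ell)$. Conversely, let $\xi\in N(m)\cap E_q$ and $\eta\in N(m)\cap(N(Q,q)-\ell)$. Since $\xi\in N(Q,q)$ and $\xi$ is an interior point of $E_q^\delta$, we have $\xi+\varepsilon\eta\in N(m)\cap C'$ for all small $\varepsilon$. There are only finitely many cones $N(m)$. So by \eqref{eq:colon}, for all small $\varepsilon$ the ideal $L$ is spanned by the monomials $m$ with $N(m)\cap C'=\emptyset$. Taking $m=1$ shows that $C'\neq\emptyset$.

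Finally, $C'$ is cut out of the cell $E_q^\delta$ by the inequalities $\langle\xi+\varepsilon\ell,v\rangle\geq0$ with $v\in\Ec(Q,q)$. For small $\varepsilon$, those with $v\in\Ec'$ hold on the whole compact set $E_q^\delta$. The others have normal vectors in $U$. Hence $C'$ is a cell and $L=I_{C'}$.
\end{proof}

Recall that $R$ is \emph{Koszul} if $K$ has a linear resolution over $R$. For a $U$-polytope $Q$, let $M_Q$ be the $R$-submodule of $K[x_1^{\pm1},\ldots,x_n^{\pm1},t]$ generated by the monomials $x^q$ with $q\in Q\cap\ZZ^n$.

\begin{Corollary}\label{koszul}
Let $P$ be a $U$-polytope with the chord property, and let $R=K[P]$. Then
\begin{enumerate}
\item[{\em(a)}] $R/I_C$ has a linear resolution over $R$ for every cell $C$,
\item[{\em(b)}] $R$ is Koszul,
\item[{\em(c)}] $M_Q$ has a linear resolution over $R$ for every $U$-polytope $Q$.
\end{enumerate}
\end{Corollary}

\begin{proof}
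For a graded $R$-module $M$ set $t_i(M)=\sup\{j:\Tor_i^R(M,K)_j\neq0\}$.

(a) We show by induction on $i$ that $t_i(R/I_C)\leq i$ for all cells $C$. This is clear for $i=0$. For $i\geq1$, Theorem~\ref{filtration} and the induction hypothesis give
\[
t_i(R/I_C)=t_{i-1}(I_C)\leq1+\sup_{C'}t_{i-1}(R/I_{C'})\leq i.
\]

(b) Choose $\xi$ such that $P^\xi$ is a vertex $v$. Then $S=R/I_{\{\xi\}}$ is the polynomial ring $K[x^vt]$. From (a) and the exact sequence $0\to S(-1)\to S\to K\to0$ we get $t_i(K)\leq i$.

(c) Choose $\ell$ as in the proof of Theorem~\ref{filtration}, and filter $M_Q$ by adding the generators $x^q$ in increasing order of $\langle\ell,q\rangle$. Let $m=x^yt^k\in R$. Then $m\,x^q$ lies outside the submodule generated by the earlier generators if and only if $q$ minimizes $\langle\ell,-\rangle$ on the lattice polytope $Q\cap(q+y-kP)$. By (P1) this holds if and only if $N(m)$ meets $N(Q,q)-\ell$. By (P2), the intersection $C$ of $N(Q,q)-\ell$ with a sufficiently large cell is a cell, and it meets the same cones $N(m)$. Hence the successive quotients are of the form $R/I_C$, and (a) applies.
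\end{proof}

A lattice polytope is \emph{smooth} if at each vertex the primitive edge vectors are part of a basis of $\ZZ^n$. Thus a $U$-polytope is smooth if and only if it is simple. We come to the main result.

\begin{Theorem}\label{smooth}
Let $P$ be a smooth $U$-polytope. Then $P$ has the chord property. In particular, $K[P]$ is Koszul for every field $K$, and its defining ideal is generated by quadrics.
\end{Theorem}

\begin{proof}
Let $F$ be a face of $P$ and $c$ a chord of $F$. The polytope $\frac1k(kF)_c=F\cap(F-c/k)$ arises from $F$ by parallel displacements of the facet hyperplanes inside the affine hull of $F$, and these displacements tend to $0$ as $k$ grows. Since $F$ is simple, $(kF)_c$ has the same normal fan as $F$ for large $k$. Its edges are then parallel to edges of $F$. By Lemma~\ref{chord}(b), the lattice polytope $F_c$ is a Minkowski summand of $(kF)_c$. So it is a $U$-polytope by (P3). The remaining assertions follow from Corollary~\ref{koszul}.
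\end{proof}

\section{The Koszul property of toric rings attached to polymatroids}\label{sec:2}

From now on $U$ is the unimodular set $A_n$ consisting of the vectors $\pm e_i$ and the \emph{roots} $e_i-e_j$, $i\neq j$. We first collect some facts, for which we refer to \cite{Fu} and \cite{HH}.

A \emph{generalized permutohedron} is a non-empty lattice polytope whose edges are parallel to roots. Up to translation these are the base polytopes of discrete polymatroids. The convex hull of all vectors of a discrete polymatroid is an $A_n$-polytope, and in particular so is $P_\Delta$ for a matroid $\Delta$. The map $a\mapsto(a,-\sum_ia_i)$ identifies $A_n$ with the set of roots in $\RR^{n+1}$. It turns $A_n$-polytopes into generalized permutohedra without changing their toric rings.

A \emph{box} is a product of intervals with integer end points. A non-empty intersection of a generalized permutohedron with a box is a generalized permutohedron. If $F$ is a generalized permutohedron, then there is a partition $E_1,\ldots,E_p$ of $[n]$ such that $\lin F$ consists of the vectors with coordinate sum $0$ on each $E_h$, and $F=F_1\times\cdots\times F_p$ with generalized permutohedra $F_h\subset\RR^{E_h}$.

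\begin{Corollary}\label{bogvad}
The following rings are Koszul over every field:
\begin{enumerate}
\item[{\em(a)}] the toric ring of a smooth generalized permutohedron,
\item[{\em(b)}] the toric ring of a discrete polymatroid whose convex hull is simple, and the base ring of a discrete polymatroid whose base polytope is simple,
\item[{\em(c)}] the fiber ring of $I\cdot\prod_{i<j}(x_i,x_j)$ for any polymatroidal ideal $I\subset K[x_1,\ldots,x_n]$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (a) and (b) are special cases of Theorem~\ref{smooth}. In (c), let $P$ be the base polytope belonging to $I$, and let $\Pi=\sum_{i<j}[e_i,e_j]$ be the permutohedron. By Lemma~\ref{integral} the fiber ring is $K[P+\Pi]$. The polytope $P+\Pi$ has the same normal fan as $\Pi$, and hence is smooth.
\end{proof}

For instance, every ample line bundle on the permutohedral variety has a Koszul section ring. The polymatroids occurring here are in general not representable. Indeed, if $P$ is the base polytope of the V\'amos matroid, then the rank function of $kP+\Pi$ violates Ingleton's inequality for large $k$.

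In order to treat singular polytopes we reduce the chord property to a condition on roots.

\begin{Proposition}\label{roots}
A generalized permutohedron $P$ has the chord property if and only if for each root $\alpha$ the polytope $P_\alpha$ is empty or a generalized permutohedron.
\end{Proposition}

\begin{proof}
If $P_\alpha\neq\emptyset$, then $\alpha\in\lin P$, so that $\alpha$ is a chord of $P$. Hence the condition is necessary.

For the converse, let $F=F_1\times\cdots\times F_p$ be a face of $P$ with partition $E_1,\ldots,E_p$, and let $c$ be a chord of $F$ with $\lin F\cap W=\RR c$. The vectors of $W$ with coordinate sum $0$ form a space spanned by roots, which corresponds to a second partition $E'_1,\ldots,E'_{p'}$ of $[n]$. Consider the bipartite multigraph whose vertices are the blocks of the two partitions, and in which each $i\in[n]$ is an edge joining the two blocks containing $i$. Then $\lin F\cap W$ is its cycle space. So $c$ is the vector with alternating entries $\pm1$ along the unique cycle. This cycle passes through each block at most once. Therefore $c=\alpha_1+\cdots+\alpha_p$, where $\alpha_h$ is zero or a root supported on $E_h$, and
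\[
F_c=(F_1)_{\alpha_1}\times\cdots\times(F_p)_{\alpha_p}.
\]
All factors are non-empty by Lemma~\ref{chord}. If $\alpha_h\neq0$, then $F_{\alpha_h}=P_{\alpha_h}\cap F$ is a face of $P_{\alpha_h}$, and $(F_h)_{\alpha_h}$ is a direct factor of it. Thus all factors of $F_c$ are generalized permutohedra, and so is $F_c$.
\end{proof}

\begin{Corollary}\label{box}
Let $P$ be a generalized permutohedron with the chord property, for example a smooth one, and let $X$ be a box which meets $P$. Then $P\cap X$ has the chord property, and $K[P\cap X]$ is Koszul.
\end{Corollary}

\begin{proof}
For each root $\alpha$ we have $(P\cap X)_\alpha=P_\alpha\cap X_\alpha$, and $X_\alpha$ is empty or a box. Now apply Proposition~\ref{roots} and Corollary~\ref{koszul}.
\end{proof}

For a vertex $i$ of a simplicial complex $\Delta$, let $\link(i)=\{F\in\Delta: i\notin F,\ F\cup\{i\}\in\Delta\}$.

\begin{Corollary}\label{complex}
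Let $\Delta$ be a matroid on the vertex set $[n]$ such that $\link(i)\cap\link(j)$ is a matroid for all $i\neq j$. Then $P_\Delta$ has the chord property, and $R_\Delta$ is Koszul.
\end{Corollary}

\begin{proof}
We have
\[
(P_\Delta)_{e_i}=P_{\link(i)}\quad\text{and}\quad(P_\Delta)_{e_i-e_j}=e_j+P_{\link(i)\cap\link(j)},
\]
since in each case both sides are lattice polytopes, by Lemma~\ref{integral}, and have the same lattice points. Moreover, $(P_\Delta)_{-e_i}$ is a translate of $(P_\Delta)_{e_i}$. All these are $A_n$-polytopes. Hence Proposition~\ref{roots} applies to the image of $P_\Delta$ in $\RR^{n+1}$.
\end{proof}

\begin{Example}\label{many}
Let $3\leq r<n$, and let $\mathcal H$ be a family of $r$-subsets of $[n]$ any two of which share at most $r-3$ elements. Let $\Delta$ consist of all sets of size at most $r$ which are not in $\mathcal H$. This is a sparse paving matroid. The complex $\link(i)\cap\link(j)$ consists of the subsets of $[n]\setminus\{i,j\}$ of size at most $r-1$, except for certain sets of size $r-1$ any two of which share at most $r-3$ elements. Such a complex is again a matroid. Hence $R_\Delta$ is Koszul. So is the base ring, because the chord property passes to faces.

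A greedy choice gives such a family with at least $\binom nr/n^4$ members, and all its subfamilies qualify. For $r=\lfloor n/2\rfloor$ we obtain doubly exponentially many matroids. By Nelson \cite{Ne}, at most $2^{n^3/4}$ matroids on $[n]$ are representable when $n\geq12$.
\end{Example}

Our last goal is to determine the matroids whose base polytopes have the chord property. For this we need to know that the property depends only on the tangent cones.

\begin{Lemma}\label{local}
Let $P$ be a generalized permutohedron. Suppose that for each vertex $v$ of $P$ there exist a generalized permutohedron $P'$ with the chord property and a vertex $v'$ of $P'$ such that $T(P,v)=T(P',v')$. Then $P$ has the chord property.
\end{Lemma}

\begin{proof}
Let $\alpha$ be a root and $e$ an edge of $P_\alpha$. By Proposition~\ref{roots} and Lemma~\ref{integral} it suffices to show that $e$ is parallel to a root. By (P3) there exists $\xi$ such that $(P_\alpha)^\xi=e$ and $\lin P^\xi\subseteq\lin e$. Let $v$ be a vertex of $P^\xi$, and let $T=T(P,v)=T(P',v')$. The root $\alpha$ lies in $\lin P=\lin P'$, so it is a chord of $P$ and of $P'$. Since $T$ is the increasing union of the polytopes $k(P-v)$, and also of the polytopes $k(P'-v')$, Lemma~\ref{chord}(b) gives
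\[
P_\alpha-v+T=T\cap(T-\alpha)=P'_\alpha-v'+T.
\]
Consider the face of this polyhedron on which $\langle\xi,-\rangle$ is minimal. By the left hand side its direction space is $\lin e$. By the right hand side it is $\lin(P'_\alpha)^\xi+\lin P^\xi$, and this space is spanned by roots.
\end{proof}

We follow the terminology of \cite{Ox}. Let $P(M)$ be the base polytope of a matroid $M$ on $[n]$. The \emph{fundamental graph} of a basis $B$ is the bipartite graph on $[n]$ in which $b\in B$ and $d\notin B$ are adjacent if $(B\setminus\{b\})\cup\{d\}$ is a basis. The tangent cone of $P(M)$ at the vertex given by $B$ is generated by the vectors $e_d-e_b$ for the edges $\{b,d\}$ of this graph. Each induced subgraph of a fundamental graph of $M$ is a fundamental graph of a minor of $M$.

The \emph{domino} is the graph formed by two $4$-cycles with a common edge. By Bandelt and Mulder \cite{BM}, a bipartite graph is \emph{distance-hereditary} if and only if it has no induced domino and no induced cycle of length at least $6$. They also show that this holds if and only if each connected component can be built from a single vertex by repeatedly adding a pendant vertex, or a twin, that is, a new vertex with the same neighbours as an old one.

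Consider the simple matroids of rank $3$ on six points which consist of two intersecting three-point lines and one point on neither of them. The last point lies on two, one or no three-point lines. These three matroids are $M(K_4)$, the whirl $\mathcal W^3$ and $Q_6$, respectively.

\begin{Theorem}\label{minors}
For a matroid $M$ the following conditions are equivalent:
\begin{enumerate}
\item[{\em(i)}] $P(M)$ has the chord property.
\item[{\em(ii)}] $M$ has no minor isomorphic to $M(K_4)$, $\mathcal W^3$ or $Q_6$.
\item[{\em(iii)}] All fundamental graphs of $M$ are distance-hereditary.
\end{enumerate}
If they hold, then the base ring of $M$ is Koszul over every field.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The base polytopes of the minors of $M$ are translates of faces of $P(M)$. So it is enough to show that the three matroids violate (i). Let $\{a,b,i\}$ and $\{a,c,j\}$ be the two lines, and let $d$ be the sixth point. The lattice points of $P(M)_{e_i-e_j}$ correspond to the pairs $I$ for which $I\cup\{i\}$ and $I\cup\{j\}$ are both bases. The pairs $\{a,d\}$ and $\{b,c\}$ are of this kind, while $\{a,b\}$ and $\{a,c\}$ are not. Hence the exchange axiom fails for these pairs, and $P(M)_{e_i-e_j}$ is not a generalized permutohedron.

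(ii)$\Rightarrow$(iii): We have to show that a matroid with a fundamental graph which is a domino or a cycle of length $2m\geq6$ has one of the three minors.

For the domino, the basis is $\{b_1,b_2,b_3\}$, and the fundamental circuits are $\{d_1,b_1,b_2\}$, $\{d_2,b_1,b_2,b_3\}$ and $\{d_3,b_2,b_3\}$. The first and the last are lines which meet in $b_2$, and $d_2$ lies on neither. So the matroid is one of the three.

For the cycle, the basis is $\{b_1,\ldots,b_m\}$, and the fundamental circuits are $\{b_h,d_h,b_{h+1}\}$ with indices modulo $m$. If $m\geq4$, then contracting $d_m$ makes $b_m$ parallel to $b_1$ and preserves the other $m-1$ circuits. After deleting $b_m$ we obtain a minor with a cycle of length $2m-2$ as a fundamental graph. If $m=3$, then the lines $\{b_1,d_1,b_2\}$ and $\{b_2,d_2,b_3\}$ meet, and $d_3$ lies on neither.

(iii)$\Rightarrow$(i): Let $\Gamma$ be the fundamental graph of a basis $B$, and let $D=[n]\setminus B$. We first represent $\Gamma$ by a directed forest; this is a form of the split decomposition of Cunningham \cite{Cu}. We claim that there is a directed forest $\Phi$, on the set $[n]$ together with some auxiliary vertices, with the following properties. No arc enters a vertex of $B$, no arc leaves a vertex of $D$, and $b\in B$ is adjacent to $d\in D$ in $\Gamma$ if and only if $\Phi$ contains a directed path from $b$ to $d$.

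We construct $\Phi$ along with each component of $\Gamma$. If a pendant vertex $b$ is attached to $d\in D$, we add the arc $b\to d$. If a twin $d'$ of $d\in D$ is added, we turn the old vertex $d$ of $\Phi$ into an auxiliary vertex $z$, and add two new vertices $d,d'$ with arcs $z\to d$ and $z\to d'$. The two operations at a vertex of $B$ are treated in the same way with all arcs reversed. Each step preserves the required properties, and the claim follows.

Let $Z$ be the Minkowski sum of the segments $[0,e_{z'}-e_z]$, where $z\to z'$ runs through the arcs of $\Phi$. Since $\Phi$ is a forest, $Z$ is a parallelepiped, and so it is a smooth generalized permutohedron with vertex $0$. Let $P'$ be the intersection of $Z$ with the box in which the coordinates in $B$ range over $[-1,0]$, those in $D$ range over $[0,1]$, and the auxiliary coordinates are $0$. By Corollary~\ref{box}, $P'$ has the chord property, and by Proposition~\ref{roots} this remains true when we drop the auxiliary coordinates.

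The cone $T(P',0)$ consists of the vectors of net inflows of those non-negative flows on $\Phi$ which are conserved at the auxiliary vertices. Such a flow is a non-negative combination of directed paths from $B$ to $D$. Hence $T(P',0)$ is generated by the vectors $e_d-e_b$ for the edges $\{b,d\}$ of $\Gamma$. So it is the tangent cone of $P(M)$ at the vertex given by $B$, and Lemma~\ref{local} yields (i).

The last assertion follows from Corollary~\ref{koszul}.
\end{proof}

We close with an example which shows that Corollary~\ref{koszul}(c) does not extend to all matroids.

\begin{Example}\label{K4}
Let $M=M(K_4)$, let $\{i,j\}$, $\{a,b\}$ and $\{c,d\}$ be the three perfect matchings of $K_4$, and let $R=K[P(M)]$ and $Q=[e_i,e_j]$. The relation module of $M_Q=Rx_i+Rx_j$ is isomorphic to the ideal $L$ spanned by the monomials $m\in R$ with $m\,x_i/x_j\in R$. The only monomials of degree one in $L$ are $f=x_jx_ax_bt$ and $g=x_jx_cx_dt$. They satisfy the relation
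\[
(x_ix_jx_ct)(x_ix_jx_dt)\,f=(x_ix_jx_at)(x_ix_jx_bt)\,g.
\]
The two coefficients have no common factor of degree one in $R$, since such a factor could only involve $x_i$ and $x_j$. As the relation module of $f$ and $g$ is multigraded, this relation is not generated by linear ones. Hence $M_Q$ does not have a linear resolution over $R$. The ring $R$ itself is Koszul, because its defining ideal has a quadratic Gr\"obner basis, see \cite{BCLLM}.
\end{Example}

\end{document}
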